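\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tA}{\tilde{\mathbf{A}}}
\newcommand{\tB}{\tilde{\mathbf{B}}}
\newcommand{\tE}{\tilde{\mathbf{E}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tR}{\tilde{\mathcal{R}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{\textbf{Weakly decompleting Galois towers and their $(\varphi_L,\Gamma)$-modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}
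\maketitle

\begin{abstract}
Schneider and Venjakob proved that Lubin-Tate towers are weakly decompleting. We find all Galois extensions of a $p$-adic local field which arise from a weakly decompleting tower. Up to a finite change of the base field, they are the extensions cut out by an infinitely ramified $F$-analytic character, where $F$ is a subfield of the coefficient field. For each of them we determine the overconvergent representations. The overconvergent Herr complex of a nonzero representation always computes Galois cohomology if $F=\Qp$, and never otherwise.
\end{abstract}

\tableofcontents

\section{Introduction}

Fontaine \cite{Fo} described the $p$-adic Galois representations of a local field by $(\varphi,\Gamma)$-modules for the cyclotomic extension. These modules are overconvergent \cite{CC}, and they compute Galois cohomology \cite{Her}. Over \emph{perfect} period rings such statements hold for every perfectoid Galois extension \cite{KLI}. In order to pass to \emph{imperfect} rings, Kedlaya and Liu \cite{KLII} introduced weakly decompleting and decompleting towers. They expected this formalism to cover a wide class of $p$-adic Lie towers.

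Schneider and Venjakob \cite{SV} examined the Lubin-Tate tower of a finite extension $L$ of $\Qp$. They compared its categories of $(\varphi_L,\Gamma)$-modules and their Herr complexes, and proved that the tower is weakly decompleting. For $L\ne\Qp$ the comparisons which start from the imperfect overconvergent ring fail in general, by \cite{FX}, and therefore the tower is not decompleting. The overconvergent representations for this tower are described in \cite{Be16,BF}. Further examples in which the comparison with Galois cohomology fails appear in \cite{St}.

A weakly decompleting Galois tower provides an overconvergent lift of its field of norms. Lifts of finite height essentially come from relative Lubin-Tate groups \cite{Be14,Po22}; see also \cite{CD}. Beyond finite height, Yuan \cite{Yu} has excluded the false Tate extension of $\Qp$ for odd $p$. Wei \cite{Wei} has constructed an overconvergent lift for the anticyclotomic extension of $\mathbb{Q}_{p^2}$, again for odd $p$, correcting a contrary assertion in \cite{Po24}.

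In this article we determine the exact range of the results of \cite{SV} among all Galois extensions. Let $K_\infty/K$ be a Galois extension with group $\Gamma$, where $K$ is finite over the coefficient field $L$. We do not assume that $\Gamma$ is a Lie group. Our main result, Theorem \ref{main}, says that \emph{$K_\infty$ is the union of a weakly decompleting tower if and only if an open subgroup of $\Gamma$ has an injective, infinitely ramified, $F$-analytic character with values in a subfield $F$ of $L$.} Thus $\Gamma$ has an abelian open subgroup, and $\dim\Gamma=[F:\Qp]$ divides $[L:\Qp]$. On the other hand there are many more such towers than the Lubin-Tate ones. If $\chi$ is a Lubin-Tate character of $K$, then $\Tr_{K/F}(w\log\chi)$ gives one for every $w\in K^\times/F^\times$. The tower of \cite{SV} is the case $K=F=L$.

For all these towers we then settle the two remaining comparisons. A representation is overconvergent exactly when its restriction to $G_{K_\infty}$ extends to an $F$-analytic representation of an open subgroup of $G_K$ (Theorem \ref{cat}). The overconvergent Herr complex always computes Galois cohomology if $F=\Qp$, and it does so for no nonzero overconvergent representation if $F\neq\Qp$ (Theorem \ref{herr}).

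Like \cite{SV}, we use the notion of a decompleting tower only through its consequence that all representations are overconvergent \cite[Thms.\ 5.7.3, 5.7.4]{KLII}. Our results show that a decompleting Galois tower has dimension one, and that this consequence does hold in dimension one. We do not check the definition in \cite[\S5.6]{KLII} itself.

The necessity in Theorem \ref{main} comes from counting zeros of the logarithms of elements of $\Gamma$, viewed as vector fields in the manner of \cite{Lu,Po24}. For the sufficiency there is in general no formal group to supply a variable. We obtain one as a coefficient of the Weierstrass polynomial of a divisor built on a relative Fargues-Fontaine curve.

\section{Notation}\label{notation}

Let $L\subseteq K\subset C:=\mathbb{C}_p$ be finite extensions of $\Qp$. Let $\pi$ be a prime element of $o_L$ and $q=|o_L/\pi|$. We normalize the valuation $v$ on $C$ by $v(\pi)=1$ and put $v(x)=v(x^\sharp)$ on $C^\flat$. For a ramified Witt vector $x=\sum_{k\ge0}\pi^k[x_k]\in W(C^\flat)_L$ we write $\bar x=x_0$ and
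\[ v_s(x)=\inf_k\,\bigl(k+s\,v(x_k)\bigr). \]
The ring $\tA^r$ consists of those $x$ with $k+rv(x_k)\to\infty$. We put $\tA^\dagger=\bigcup_{r>0}\tA^r$ and $\tB^\dagger=\tA^\dagger[1/\pi]$. For a compact interval $I\subset(0,r]$ let $\tR^I$ be the completion of $\tA^r[1/\pi]$ for the $v_s$ with $s\in I$, and let $\tR=\varinjlim_r\varprojlim_I\tR^I$. The $q$-Frobenius $\varphi=\varphi_L$ satisfies $v_s(\varphi x)=v_{qs}(x)$. Let $\theta_n=\theta\circ\varphi^{-n}$, where $\theta$ is Fontaine's map. It is defined on $\tA^r$ if $q^{-n}\le r$.

If $x\in\tA^\dagger$ and $\bar x\ne0$, then for all small $s$ and all large $n$
\begin{equation}\label{near}
 v_s(x/[\bar x]-1)\ge\tfrac12,\qquad v\bigl(\theta_n(x)/(\bar x^{1/q^n})^\sharp-1\bigr)\ge\tfrac12 .
\end{equation}
The required bounds on $s$ and $n$ depend only on $r$ and a lower bound for $v_r(x/[\bar x])$. If $0\neq x\in\tA^r$ and $\theta_j(x)=0$, then the infimum defining $v_{q^{-j}}(x)$ is attained at least twice. Since the minimizing indices increase with $s$, we get:
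\begin{equation}\label{zeros}
 \text{if $\theta_j(x)=0$ for $n\le j\le n+c$, then $v_{q^{-n}}(x)$ is attained at some $k>c$.}
\end{equation}

Let $X_L=X_{\Qp}\otimes L$ be the Fargues-Fontaine curve of $C^\flat$ \cite{FF}. A nonzero element of $\tR^{\varphi=\pi^m}=H^0(X_L,\cO(m))$ has $m$ zeros on $X_L$, counted with multiplicity. The points of $X_L$ above $\infty\in X_{\Qp}$ are indexed by the embeddings $\tau:L\to C$ and are denoted by $x_\tau$. They are the zeros of Fontaine's $t$, all simple. A point $y$ of $\tR^I$ above $x_\tau$ gives a $\tau$-linear evaluation $\theta_y:\tR^I\to C$, equivariant for an open subgroup of $G_K$. The $\theta_n$ lie above $x_{\id}$. The invariants of an open subgroup of $G_K$ in the function field of $X_L$ are equal to $L$.

For a $p$-adic Lie quotient $G$ of an open subgroup of $G_K$ let $\Theta_G\in C\otimes_{\Qp}\Lie G$ be Sen's element \cite{Sen}. It lies in the $C$-span of the Lie algebra of the inertia group, and it is nonzero if that group is infinite. By \cite[\S6]{BC} it kills the elements of $C$ which are locally analytic vectors for $G$. Let $V$ be an $L$-linear representation and $\Theta_{V,\tau}$ the Sen operator of $C\otimes_{L,\tau}V$. Enlarging $G$ so that it acts on $V$, we deduce that
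\begin{equation}\label{sen}
 \Theta_G\,z=\Theta_{V,\tau}\,z\qquad\text{for all $z\in C\otimes_{L,\tau}V$ which are locally analytic for $G$.}
\end{equation}

Let $\Qp\subseteq F\subseteq L$. We call $V$ \emph{$F$-analytic} if $\Theta_{V,\tau}=0$ whenever $\tau|_F\ne\id$. Let $e_F\in C\otimes_{\Qp}F$ be the idempotent belonging to the inclusion $F\subset C$. A continuous additive character $\eta:G\to F$ is \emph{$F$-analytic} if $\eta(\Theta_G)\in Ce_F$. For example, a Lubin-Tate character $\chi$ of $K$ satisfies $(\log\chi)(\Theta_G)=e_K$. Conjugating by $G_{\Qp}$ shows that a $\Qp$-linear map $K\to F$ carries $e_K$ into $Ce_F$ if and only if it is $F$-linear.

Suppose that $\eta$ is injective, infinitely ramified and $F$-analytic. The conjugates of $e_F$ span $C\otimes F$. Hence the inertia group is open in $G$, and $\eta$ identifies $\Lie G$ with $F$. The stabilizer in $G_{\Qp}$ of the line $C\Theta_G$ is $G_F$. So $\Theta_G$ determines $F$, and it determines $\eta$ up to a factor in $F^\times$.

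\section{Weakly decompleting towers}

A \emph{tower} $\Psi$ is an increasing sequence of finite extensions $K=K_0\subseteq K_1\subseteq\cdots$ whose union $K_\infty$ has perfectoid completion. It is \emph{Galois} if all $K_n/K$ are Galois. We put $H=G_{K_\infty}$ and $\tE=\hat K_\infty^\flat$, and we write $\tA^r_\Psi$, $\tR^I_\Psi$ etc.\ for the rings formed with $\tE$ in place of $C^\flat$. These are the rings of $H$-invariants. As in \cite[\S5]{KLII} and \cite[\S8]{SV} let
\[ \A^r_\Psi=\{x\in\tA^r_\Psi:\ \theta_n(x)\in K_n\text{ whenever }q^{-n}\le r\},\qquad \A^\dagger_\Psi=\bigcup_{0<r\le 1}\A^r_\Psi . \]
The image $\E=\A_\Psi^\dagger/\pi$ in $\tE$ is a field by \eqref{near}. The tower is \emph{weakly decompleting} if $\E^{perf}$ is dense in $\tE$ and if, for some $r$, the map $\A^r_\Psi\to\E$ is a strict surjection for $v_r$ and $rv$.

\begin{theorem}\label{main}
For a Galois extension $K_\infty/K$ with group $\Gamma$ the following are equivalent:
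\begin{enumerate}
\item[(i)] $K_\infty$ is the union of a weakly decompleting tower;
\item[(ii)] $K_\infty$ is the union of a weakly decompleting Galois tower;
\item[(iii)] there are a subfield $F\subseteq L$, an open subgroup $\Gamma_0\subseteq\Gamma$ and an injective, infinitely ramified, $F$-analytic character $\eta:\Gamma_0\to F$.
\end{enumerate}
\end{theorem}

In this section we describe $\A^\dagger_\Psi$ and prove that (i) implies (ii). The next two sections prove that (ii) and (iii) are equivalent.

\begin{lemma}\label{crit}
Suppose that $\E^{perf}$ is dense in $\tE$. Then $\Psi$ is weakly decompleting if and only if $v(\E^\times)$ is discrete and the residue field $\kappa$ of $K_\infty$ is finite. In this case $\E=\kappa((\bar u))$ for some $\bar u$. The conditions hold if $[K_n:K]=O(q^n)$.
\end{lemma}

\begin{proof}
If $\Psi$ is weakly decompleting, there is a single $n$ such that every element of $\E^\times$ has a lift satisfying \eqref{near} at $n$. Hence $v(\E^\times)\subseteq q^nv(K_n^\times)$, and the residue field of $\E$ embeds into that of $K_n$. By density the residue field of $\E$ is $\kappa$.

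Conversely, let $L'=W(\kappa)_L[1/\pi]$ and let $u\in\A^\dagger_\Psi$ lift a prime element of $\E$. For small $r$ the closed subring $\A^r_\Psi$ of $\tA^r$ contains $o_{L'}$ and $u^{\pm1}$, and $v_r(u)=rv(\bar u)$. It then contains all series $\sum_{j\ge j_0}[a_j]u^j$ with $a_j\in\kappa$. This gives $\E=\kappa((\bar u))$ and the strict surjectivity.

Finally, if $\bar x\in\E^\times$ has positive valuation, then $e(K_n/L)\ge q^n/v(\bar x)$ for large $n$, by \eqref{near}. If $[K_n:K]=O(q^n)$, this bounds $v(\bar x)$ from below and the residue degrees from above.
\end{proof}

Let $\Psi$ be weakly decompleting, and keep $L'$ and $u$. Choose $r$ so small that $u$ satisfies \eqref{near} for $s\le r$, and let $I\subset(0,r]$. The elements $[\bar u]^i$, $i\in\Z[1/p]$, form a topological basis of $\tA^r_\Psi$ over $o_{L'}$ and of $\tR^I_\Psi$ over $L'$, orthogonal for each $v_s$. By \eqref{near} the same holds for the elements
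\begin{equation}\label{basis}
 u^j[\bar u]^i,\qquad j\in\Z,\quad i\in\Z[1/p]\cap[0,1).
\end{equation}
The part with $i=0$ is exactly $\A^r_\Psi$. Indeed, a nonzero element of the complementary part, divided by a suitable power of $\pi$, has reduction outside $\E$. We write $\R^I\subset\tR^I_\Psi$ for the ring of convergent Laurent series in $u$, and $\R$ for the resulting Robba ring. We put $\R^I_c=\varphi^{-c}(\R^{I/q^c})$. Again by \eqref{near}, $\bigcup_c\R^I_c$ is dense in $\tR^I_\Psi$.

Write $\varphi(u)=P(u)$ with a Laurent series $P\equiv T^q \bmod\pi$. Then
\[ P'(u)\in\pi^m(\A^\dagger_\Psi)^\times\qquad\text{for an integer }m\ge1 . \]
We shrink $r$ so that \eqref{near} also holds for $P(u)$ and $P'(u)/\pi^m$. Fix a large $n_0$. For $n\ge n_0$ put $u_n=\theta_n(u)$ and $K'_n=KL'(u_n)$. Then $u_n=P_n(u_{n+1})$, where $P_n$ is obtained by applying $\varphi^{-n-1}$ to the coefficients of $P$. The series $P_n-u_n$ has $q$ zeros on the circle through $u_{n+1}$. Hence the $K_n'$ increase and
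\begin{equation}\label{degree}
 [K'_n:K]=O(q^n).
\end{equation}
Their union is dense in $\hat K_\infty$, by the density of $\bigcup_c\R^I_c$. So it equals $K_\infty$.

\begin{lemma}
In Theorem \ref{main}, (i) implies (ii).
\end{lemma}

\begin{proof}
By \cite[Thm.\ 1]{Ked18}, a continuous $\kappa$-linear automorphism of $\kappa[[\bar u^{1/p^\infty}]]$ maps $\bar u$ to the $p^j$-th power of a prime element of $\kappa[[\bar u]]$, for some $j\in\Z$. Hence $\Gamma$ stabilizes $\E$, and the ramification groups
\[ \Gamma[n]=\{g\in\Gal(K_\infty/KL'):\ v(g\bar u/\bar u-1)\ge q^n/2\} \]
are normal in $\Gamma$. For $g$ fixing $L'$ put $\epsilon_j=v(gu_j/u_j-1)$. By \eqref{near} we have $g\in\Gamma[n]$ if and only if $\epsilon_n\ge1/2$. In particular $\Gamma[n]\supseteq\Gal(K_\infty/K'_n)$.

By Taylor's formula $gu_{j-1}/u_{j-1}-1$ equals $\beta_j(gu_j/u_j-1)$ up to a term of valuation at least $2\epsilon_j$. Here $\beta_j=\theta_j(uP'(u)/P(u))$ has valuation in $[1/2,m+1]$, as $n_0$ is large. So $\epsilon_j\ge1/2$ implies $\epsilon_{j-1}\ge\epsilon_j+1/2$, and $m+1<\epsilon_j<\infty$ implies $\epsilon_{j-1}<\infty$. Choose $c$ such that $c/2$ exceeds $m+1$ and all of the finitely many finite values of $\epsilon_{n_0}$. Let $g\in\Gamma[n+c]$. Then $\epsilon_n\ge c/2$, and $\epsilon_n<\infty$ would give $c/2\le\epsilon_{n_0}<\infty$. Therefore $g$ fixes $u_n$.

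It follows that the Galois closure of $K'_n/K$ lies in $K'_{n+c}$. By \eqref{degree} and Lemma \ref{crit}, these Galois closures form a weakly decompleting tower.
\end{proof}

\section{The Lie algebra of the Galois group}

Let $\Psi$ be a weakly decompleting Galois tower, and put $\partial=d/du$. We prove the following more precise form of the implication (ii)$\Rightarrow$(iii).

\begin{proposition}\label{nec}
There are $F$, $\Gamma_0$ and $\eta$ as in Theorem \ref{main}(iii), and $f\in\R$, such that $\log g=\eta(g)f\partial$ on $\R$ for all $g\in\Gamma_0$. For $I$ close to $0$, the zeros of $f$ in $\tR^I$ are simple and are exactly the points above the $x_\tau$ with $\tau|_F=\id$.
\end{proposition}

The group $\Gamma$ preserves $\A^r_\Psi$ and hence $\R^I$. The elements $g$ which fix $L'$ and satisfy $v_s(gu/u-1)\ge v(p^2)$ for all $s\in I$ form an open subgroup. For these, $g-1$ has operator norm at most $|p^2|$ on $\R^I$. So $\log g$ is a derivation $f_g\partial$, and
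\begin{equation}\label{log}
 v_s(f_g)=v_s(gu-u)\qquad(s\in I).
\end{equation}
The formula $\log g=N^{-1}\log g^N$ defines $f_g$ for all $g\in\Gamma$ on all of $(0,r]$. Since $\log g$ commutes with $\varphi$, it lies in the $L$-Lie algebra
\[ \mathfrak s=\{f\partial:\ f\in\textstyle\varprojlim_{I\subset(0,r]}\R^I,\ \varphi(f)=P'(u)f\}. \]
\'Etale $\varphi$-modules over $\tA^\dagger$ are trivial \cite[Thm.\ 8.5.3]{KLI}. So there is a unit $b\in\tA^\dagger$ with $\varphi(b)/b=P'(u)/\pi^m$. The map $f\partial\mapsto f/b$ embeds $\mathfrak s$ into $H^0(X_L,\cO(m))$. Thus every nonzero element of $\mathfrak s$ has exactly $m$ zeros on $X_L$.

\begin{lemma}\label{dim}
The group $\Gamma$ is a $p$-adic Lie group. Its Lie algebra $\g$ is a $\Qp$-subalgebra of $\mathfrak s$, all of whose elements vanish at $x_{\id}$. Its dimension $d$ satisfies $dm\le[L:\Qp]$.
\end{lemma}

\begin{proof}
Fix $s_0=q^{-n_0}\le r/2$ and $I=\{s_0\}$. The kernel $\mathfrak m$ of $\theta_{n_0}$ on $\R^I$ has finite codimension. By the count of zeros, $\mathfrak s$ injects into $\R^I/\mathfrak m^{m+1}$, so $\mathfrak s$ has finite dimension. The exponentials of its elements of operator norm at most $|p^2|$ form a $p$-adic Lie group. Now $\Gamma$ acts faithfully on $\R^I$, because $\E^{perf}$ is dense. So an open subgroup of $\Gamma$ is a closed subgroup of this Lie group. If $g$ fixes $K_{n_0}$, then $(g-1)\R^I\subseteq\mathfrak m$. Hence $\g$ vanishes at $x_{\id}$.

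Let $n$ be large, $g\in\Gal(K_\infty/K'_n)$ and $h=gu/u-1$. Then $v_r(h)\ge0$, and $\theta_j(h)=0$ for $n_0\le j\le n$. Put $c=4v(p)$ and $s=q^{c-n}$. If $h\ne0$, then \eqref{zeros} gives an index $k>c$ with
\[ v_s(h)=k+sv(h_k)\ge k(1-s/r)\ge v(p^2). \]
So $v_s(f_g)\ge0$ by \eqref{log}. The equation $\varphi(f_g)=P'(u)f_g$ gives $v_{qs'}(f_g)=v_{s'}(f_g)+m+O(s')$ for all $s'\le r/q$. Summing, we find $v_{s_0}(f_g)\ge mn-O(1)$. As $v_{s_0}$ defines a norm on $\g$, the group $\Gal(K_\infty/K'_n)$ has Haar measure $O(p^{-dmn/v(p)})$. Comparison with \eqref{degree} yields $p^{dm}\le q^{v(p)}=p^{[L:\Qp]}$.
\end{proof}

The opposite inequality will come from a version of the uncertainty principle for finite groups.

\begin{lemma}\label{unc}
Let $E\subseteq L$ be a subfield containing $\Qp$, and let $W\subseteq L$ be an $E$-subspace. Let $\Sigma$ be the support of a nonzero element of $C\otimes_EW\subseteq C\otimes_EL=\prod_{\tau|_E=\id}C$. Then $|\Sigma|\dim_EW\ge[L:E]$. In case of equality, $W$ is a line over an intermediate field $F$, and $\Sigma$ is a fibre of the map $\tau\mapsto\tau|_F$.
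\end{lemma}

\begin{proof}
The group $G_E$ preserves $C\otimes_EW$ and permutes the $\tau$ transitively. Choose conjugates of the given element one after the other, each with a new $\tau$ in its support, until all $\tau$ are covered. They are linearly independent, which proves the inequality. In case of equality, every such sequence has disjoint supports and is a basis of $C\otimes_EW$. Let $F=\{a\in L:aW\subseteq W\}$. Then $C\otimes_EF$ is the stabilizer of $C\otimes_EW$ in $C\otimes_EL$, that is, the algebra of functions which are constant on each of these supports. Both remaining assertions follow.
\end{proof}

\begin{lemma}\label{line}
The $L$-span $\mathfrak h$ of $\g$ in $\mathfrak s$ has dimension one.
\end{lemma}

\begin{proof}
It is nonzero, as $\Gamma$ is infinite. Elements of $\mathfrak s$ which are independent over $L$ are independent over $L'$, as one sees by applying $\varphi$ to a shortest relation. So Taylor expansion at $u_{n_0}$ embeds $C\otimes_L\mathfrak h$ into $zC[[z]]\frac{d}{dz}$. Vector fields of orders $i<j$ have a bracket of order $i+j-1$. Since the orders are bounded, at most one order greater than $1$ occurs. Therefore $\mathfrak h$ either has dimension one or is nonabelian of dimension two.

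Assume the latter. Choose a basis $\nabla_i=f_i\partial$ $(i=1,2)$ with $[\nabla_1,\nabla_2]=\nabla_2$ such that a nonzero multiple of $\nabla_1$ lies in $\g$. Put
\[ W=\{a\in L:a\nabla_1\in\g+L\nabla_2\},\qquad N=\{a\in L:a\nabla_2\in\g\},\qquad E=\Qp(W). \]
Taking brackets shows first that $N$ is an $E$-vector space, and then that $\g=W\nabla_1\oplus N\nabla_2$. With $k=\dim_EN\ge1$ we have $d>k[E:\Qp]$.

The quotient $\lambda=f_1/f_2$ is a rational function on $X_L$. So it lies in $\mathcal K\otimes_EL$, where $\mathcal K$ is the function field of $X_E$. The bracket relation says that $\partial\lambda=-1/f_2$. Hence the poles of $\lambda$ are the zeros of $f_2$, and each of these zeros is at least double. This holds on the annulus, and therefore on $X_L$. In particular $x_{\id}$ is a pole.

For $g$ near $1$, conjugation by $g$ multiplies $\nabla_2$ by some $\alpha(g)\in E^\times$ and moves $\nabla_1$ by an element of $N\nabla_2$. Thus $g\lambda\in\alpha(g)^{-1}\lambda+N$. The coordinates of the image of $\lambda$ in $\mathcal K\otimes_E(L/N)$ are therefore eigenvectors for one and the same character. So they are proportional over $E$, and $\lambda\in\mathcal K\otimes_EN'$ for a subspace $N'\subseteq L$ of dimension at most $k+1$.

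The leading coefficient of $\lambda$ at $x_{\id}\in X_E$ is a nonzero element of $C\otimes_EN'$, and its support consists of poles of $\lambda$. By Lemma \ref{unc}, counting the zeros of $f_2$ gives
\[ m\ge2[L:E]/(k+1)\ge[L:E]/k . \]
So $dm>[L:\Qp]$, contrary to Lemma \ref{dim}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nec}]
By Lemma \ref{line} we have $\log g=\eta(g)f\partial$ for some $f$ and an injective character $\eta:\Gamma_0\to L$ of an open subgroup. Write $\eta(\Theta_\Gamma)=(w_\tau)_\tau\in C\otimes\eta(\g)$. This element is nonzero, because $\hat K_\infty$ is perfectoid. Let $\Sigma$ be its support. For $y$ above $x_\tau$, formula \eqref{sen} gives $0=\Theta_\Gamma\,\theta_y(u)=w_\tau\theta_y(f)$. So $f$ vanishes at $x_\tau$ for all $\tau\in\Sigma$. By Lemmas \ref{unc} and \ref{dim},
\[ [L:\Qp]\le d\,|\Sigma|\le dm\le[L:\Qp]. \]
Hence the zeros of $f$ are simple and are exactly the $x_\tau$ with $\tau\in\Sigma$. In particular $\id\in\Sigma$. Moreover $\eta(\g)$ is a line over a subfield $F$, and $\Sigma=\{\tau:\tau|_F=\id\}$. We rescale $\eta$ and $f$ so that $\eta(\g)=F$. Then $\eta$ is $F$-analytic.
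\end{proof}

\section{A substitute for the Lubin-Tate variable}

We now prove (iii)$\Rightarrow$(ii). The essential case is the following one. Let $K_\infty/K$ be totally ramified and $\eta:\Gamma\to o_L$ an $L$-analytic isomorphism. Let $K_n$ be the fixed field of $\eta^{-1}(\pi^no_L)$. By the theory of the field of norms \cite{Wi}, these fields form a tower $\Psi$, and $\tE=\kappa((\varpi^{1/p^\infty}))$ for some $\varpi$.

\begin{proposition}\label{exist}
There is an element $u\in\A^\dagger_\Psi$ with $\bar u=\varpi^{p^j}$ for some $j\in\Z$.
\end{proposition}

For an affinoid perfectoid space $S$ over $C^\flat$ we use the spaces $\mathcal Y_S\supset Y_S\to X_S$ of \cite[II.1]{FS}, with coefficients in $L$. Here $\mathcal Y_S$ includes the locus $\{\pi=0\}=S$. The rings $\tA^r_S\subset W(\cO(S))_L$, defined like $\tA^r$, are the rings of functions on a fundamental system of neighbourhoods of this locus. The fibre of $X_S\to X_L$ over $\infty:=x_{\id}$ is the untilt $S^\sharp$ over $C$, and we have maps $\theta_n:\tA^r_S\to\cO(S^\sharp)$. We need three known facts.
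\begin{enumerate}
\item[(a)] Functions and line bundles on open subsets of $\mathcal Y_S$ and $X_S$ satisfy descent along pro-\'etale covers of $S$ \cite[Prop.\ 19.5.3]{SW}.
\item[(b)] The degree of a line bundle $\cL$ on $X_S$ is locally constant on $S$. If it is one, the isomorphisms $\cL\cong\cO(1)$ form a pro-\'etale $L^\times$-torsor over $S$ \cite[II.2.19, II.2.20]{FS}.
\item[(c)] Take the Lubin-Tate group with logarithm $\log_{LT}(Z)=\sum_{i\ge0}\pi^{-i}Z^{q^i}$. For a topologically nilpotent $x\in\cO(S)$ put $\{x\}=\lim_n[\pi^n]_{LT}([x^{1/q^n}])$, which is an integral Witt vector lifting $x$. Then $x\mapsto\log_{LT}\{x\}=\sum_{i\in\Z}\pi^i[x^{q^{-i}}]$ is an $L$-linear bijection onto $H^0(X_S,\cO(1))$ \cite[II.2.2]{FS}.
\end{enumerate}
A generator of the Tate module gives in (c) a section $t_L$ with divisor $\infty$. If $\log_{LT}\{x\}=\nu t_L$ with $\nu\in L$, then $\theta_n\{x\}=0$ if and only if $\nu\in\pi^no_L$.

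Let $\mathbb D=\operatorname{Spa}\tE\times_\kappa\operatorname{Spa}C^\flat$. This is a punctured perfectoid open disc over $C^\flat$. Its coordinate $\varpi'$ is the element $\varpi$ of the first factor. We let $G_K$ act on $\mathbb D$ through the second factor, so that $\varpi'$ is fixed. It permutes the points $s_g:=(\varpi'=g\varpi)$, $g\in\Gamma$, by translation. Put $z=\varpi'-\varpi$. From now on $S$ denotes a small closed disc around the point $s_1=(z=0)$, and $\Gamma_S=\{g:s_g\in S\}$.

\begin{lemma}\label{section}
For small $S$ there are a line bundle $\cL$ of degree one on $X_S$ and a section $\Delta$ of $\cL$ with the following properties.
\begin{enumerate}
\item[(1)] The bundle $\cL$ is trivial on $S^\sharp$. The ideal $\mathfrak a\subset\cO(S^\sharp)$ generated by $\Delta$ has zero set $\{s_g:g\in\Gamma_S\}$, and it is preserved by the stabilizer of $S$ in $G_K$.
\item[(2)] Over the profinite set $\Gamma_S$ we have $\Delta=\eta(g)\epsilon$, where $\epsilon$ is a section with divisor $\infty$.
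\end{enumerate}
\end{lemma}

\begin{proof}
By class field theory $K_\infty$ lies in a Lubin-Tate extension of $K$, with character $\chi$, say. By \S\ref{notation} we have $\eta=\Tr_{K/L}(w\log\chi)$ with $w\in K^\times$. The tilt of this Lubin-Tate extension is $\kappa((\omega^{1/p^\infty}))$, where $\omega$ comes from a generator of the Tate module. It gives a second punctured disc $\tilde{\mathbb D}$, with coordinate $\omega'$. The map $\tilde{\mathbb D}\to\mathbb D$ is a pro-\'etale torsor under
\[ N=\{a\in o_K^\times:\Tr_{K/L}(w\log a)=0\}. \]
Applying (c) for the field $K$ to $\omega'$ and to $\omega$, we obtain sections $t'$ and $t_K$ of $\cO(1)$ on $X_{\tilde{\mathbb D}}\otimes_LK$. An element $a\in N$ multiplies $t'$ by $a$. The section $t_K$ has a single zero $\infty_K$ on $X_K$, which is simple and lies above $\infty$. Put $\Phi=t'/t_K$.

Choose an affinoid neighbourhood $U_0$ of $\infty$ in $X_L$ over which the finite \'etale map $X_K\to X_L$ splits, and on which the ideal of $\infty$ has a generator $\xi$. Choose a quasi-compact open $U_1\not\ni\infty$ with $U_0\cup U_1=X_L$. Over $U_0$ we write $\Phi=(\Phi_1,\dots,\Phi_l)$ and $w=(w_1,\dots,w_l)$, where the first sheet contains $\infty_K$. The $w_i$ are units on $U_0$.

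Restrict to a small closed disc $\tilde S_0$ around the point $\omega'=\omega$. As this disc shrinks, $\Phi-1$ tends to zero uniformly over $U_1$. The same holds over $U_0$ for $\xi(\Phi_1-1)$ and for $\Phi_i-1$, $i>1$. So we may define regular functions
\[ \Delta_1=\Tr_{K/L}(w\log\Phi),\qquad
 \Delta_0=\xi\,\Phi_1\exp\Bigl(w_1^{-1}\sum_{i>1}w_i\log\Phi_i\Bigr)-\xi \]
over $U_1$ and $U_0$, respectively. The stabilizer $N_0$ of $\tilde S_0$ in $N$ is a small open subgroup, and both functions are invariant under it. The other translates of $\tilde S_0$ are disjoint from $\tilde S_0$. The image of $\tilde S_0$ in $\mathbb D$ is open, so it contains a disc $S$. By (a) both functions descend to $S$. Over $U_0\cap U_1$ we have
\[ \Delta_0=\xi\bigl(\exp(\Delta_1/w_1)-1\bigr)=c\,\Delta_1,\qquad c=\frac{\xi}{w_1}\sum_{k\ge0}\frac{(\Delta_1/w_1)^k}{(k+1)!}. \]
The unit $c$ defines $\cL$, and $\Delta=(\Delta_0,\Delta_1)$ is a section. Over $\Gamma_S$ the function $\Phi$ takes values in $o_K^\times$, and $\Delta_1=\eta(g)$. There $c$ extends over $U_0$ as $\xi$ times a unit, so that (2) holds with $\epsilon=(c,1)$. As $S$ is connected, $\cL$ has degree one.

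Let $\hat S$ be the full preimage of $S$ in $\tilde{\mathbb D}$, and let $\zeta\in\cO(\hat S^\sharp)$ be the value of $t'$ at $\infty_K$. The formula for $\Delta_0$ shows that $\Delta_0|_\infty=\beta\zeta$, where $\beta$ is a unit on $\hat S^\sharp$ which $a\in N$ multiplies by $a^{-1}$. If $\zeta$ vanishes at a geometric point, then $t'/t_K$ is a regular function on the corresponding curve. It is thus a constant in $K$, which over $\tilde S_0$ is close to $1$. So the point lies above some $s_g$. The converse follows from (2).

Finally, let $\sigma\in G_K$ stabilize $S$. It fixes $\zeta$ and commutes with $N$. Therefore it multiplies $\Delta_0|_\infty$ by the $N$-invariant unit $\sigma(\beta)/\beta$.
\end{proof}

\begin{lemma}\label{delta}
For small $S$ and $r$ there are $a\in\Z[1/p]_{>0}$ and $\delta\in\tA^r_S$ such that $\bar\delta=z^a$, and such that $G_{K_n}$ preserves the ideal $\theta_n(\delta)\cO(S^\sharp)$ for all large $n$.
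\end{lemma}

\begin{proof}
The quotient of the torsor in (b) by $o_L^\times$ is \'etale over $S$, so it has a section once $S$ is small. We obtain an $o_L^\times$-torsor $S'\to S$ and an isomorphism $\cL\cong\cO(1)$ over $S'$. Above $\Gamma_S$ we have $\epsilon=\mu t_L$ with a continuous $L^\times$-valued function $\mu$. We shrink $S$ and rescale the isomorphism by a power of $\pi$, so that $\mu$ takes values in $o_L^\times$.

By (c) we may write $\Delta=\log_{LT}\{x\}$ with $x\in\cO(S')$. Let $b\in o_L^\times$ act so that it multiplies this function by $b$. Then it sends $\{x\}$ to $[b]_{LT}(\{x\})$. The values of the power series $[b]_{LT}(Z)/Z$ at $\{x\}$ form a cocycle of units. By (a) they define a line bundle $\mathcal M$ on $\mathcal Y_S$, and $\{x\}$ descends to a section $\delta$ of $\mathcal M$. In the same way, the value of $\log_{LT}(Z)/Z$ at $\{x\}$ descends to a homomorphism $\mathcal M\to\cL$ on $Y_S$. It sends $\delta$ to $\Delta$, and it does not vanish at any zero of $\delta$.

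After shrinking $S$ the bundle $\mathcal M$ is trivial along $\pi=0$. A generator there lifts to a generator on a neighbourhood. So we may regard $\delta$ as an element of $\tA^r_S$.

The zeros of $\bar\delta$ are the points of $S$ over which $\Delta$ vanishes identically. By Lemma \ref{section} and the injectivity of $\eta$, the only such point is $z=0$. Write $\bar\delta=\sum_{i\in\Z[1/p]_{\ge0}}b_iz^i$. This series is a unit on every annulus around $z=0$. So the logarithm of its Gauss norm is both a convex and a concave function of the logarithm of the radius. Hence one term $b_az^a$, with $a>0$, strictly dominates at all radii smaller than that of $S$. In particular $b_i=0$ for $i<a$. On a smaller disc, $\bar\delta$ is therefore $z^a$ times a unit. We divide $\delta$ by the Teichm\"uller lift of this unit.

The homomorphism $\mathcal M\to\cL$ shows that $\mathfrak a=(\theta_n(\delta)y_n)$ for a function $y_n$ which has no common zero with $\theta_n(\delta)$. So these two functions generate the unit ideal. By Lemma \ref{section} and the remark after (c), the zeros of $\theta_n(\delta)$ for large $n$ are the $s_g$ with $\eta(g)\in\pi^no_L$. Let $\sigma\in G_{K_n}$. It preserves $S$, the ideal $\mathfrak a$ and this set of zeros. Thus $\sigma\theta_n(\delta)$ divides $\theta_n(\delta)y_n$ and is comaximal with $y_n$. So it divides $\theta_n(\delta)$. The same holds for $\sigma^{-1}$.
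\end{proof}

\begin{lemma}\label{div}
Put $J=\Z[1/p]\cap[0,a)$ and $T^i=[\varpi'^{\,i}]$.
\begin{enumerate}
\item[(1)] For small $r$, every element of $\tA^r_S$ has the form $\delta y+\sum_{i\in J}c_iT^i$, with $y\in\tA^r_S$ and with $c_i\in\tA^r$ tending to zero.
\item[(2)] Let $n$ be large, and let $b_i\in C$ $(i\in J)$ tend to zero. If $\theta_n(\delta)$ divides $\sum_{i\in J}b_i\theta_n(T^i)$, then all $b_i$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\cO(S)$ is the topological direct sum of $z^a\cO(S)$ and the closed span of the $z^i$, $i\in J$. The families $(z^i)_{i\in J}$ and $(\varpi'^{\,i})_{i\in J}$ are finite linear combinations of each other with integral coefficients. So every $h\in\cO(S)$ is uniquely of the form $z^ay+\sum_{i\in J}c_i\varpi'^{\,i}$ with $c_i\to0$ in $C^\flat$, and
\begin{equation}\label{bound}
 v(y),\ v(c_i)\ \ge\ v(h)-B
\end{equation}
for a constant $B$.

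(1) Take $r$ with $rB\le1/4$ and $v_r(\delta-[z^a])\ge1/2$. Given $h=\sum\pi^k[h_k]$, decompose each $h_k$ as above, with components $y_k$ and $c_{ik}$. Then
\[ v_r\Bigl([h_k]-\delta[y_k]-\sum_i[c_{ik}]T^i\Bigr)\ge r(v(h_k)-B)+\tfrac12 . \]
Summing over $k$ gives a solution up to an error of valuation at least $v_r(h)+1/4$. Its components have valuation at least $v_r(h)-1/4$. We iterate this.

(2) Suppose that $\theta_n(\delta)Y+\sum b_i\theta_n(T^i)=0$ is a nontrivial relation. Scale it so that the smallest valuation among $Y$ and the $b_i$ is zero. Reduce it modulo elements of valuation at least $1/2$, lift it to the tilt, and raise it to the power $q^n$. We obtain $y$ and $c_i$ of smallest valuation zero with $v(z^ay+\sum c_i\varpi'^{\,i})\ge q^n/2$. For large $n$ this contradicts \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
By Lemma \ref{div}(1) there is a multiple of $\delta$ of the form $Q=T^a+\sum_{i\in J}c_iT^i$. Let $n$ be large and $\sigma\in G_{K_n}$. By Lemma \ref{delta}, $\theta_n(\delta)$ divides
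\[ (\sigma-1)\theta_n(Q)=\sum_{i\in J}\bigl(\sigma\theta_n(c_i)-\theta_n(c_i)\bigr)\theta_n(T^i). \]
So $\theta_n(c_i)\in K_n$ by Lemma \ref{div}(2). For $\sigma\in H$ the element $\sigma c_i-c_i$ is killed by almost all $\theta_n$, and hence is zero by \eqref{zeros}. Thus $c_i\in\A^\dagger_\Psi$.

Write $a=p^jb$ with an integer $b$ prime to $p$. By the uniqueness of the decomposition in $\cO(S)$ we have $\bar Q=z^a=(\varpi'^{\,p^j}-\varpi^{p^j})^b$. So $u=-b^{-1}c_{a-p^j}$ has the required reduction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Assume (iii). After shrinking $\Gamma_0$ and rescaling $\eta$, the group $\Gamma_0$ lies in the inertia group and $\eta(\Gamma_0)=o_F$. We apply Proposition \ref{exist} over $K_\infty^{\Gamma_0}$ with coefficient field $F$, and view $u$ in $W(C^\flat)_L$. There $\varphi_L$ restricts to $\varphi_F^{\,l}$, where $l$ is the residue degree of $L/F$. So for large $n$ the element $\theta_n(u)$ is fixed by $\eta^{-1}(\pi_F^{ln}o_F)$, a subgroup of index $O(q^n)$ in $\Gamma$.

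Let $\Gamma_1\subseteq\Gamma_0$ be open and normal in $\Gamma$. The above subgroup contains one of the normal subgroups $\Gamma_1^{p^k}$ with index bounded independently of $n$. Taking for each $n$ the largest one, we get a Galois tower $\Psi$ with $[K_n:K]=O(q^n)$ and $u\in\A^\dagger_\Psi$. Its field $\E$ contains $\kappa$ and $\varpi^{p^j}$, so $\E^{perf}$ is dense. Lemma \ref{crit} now gives (ii), and (ii) trivially implies (i).
\end{proof}

\section{Comparison of the categories}

For the rest of the article let $\Psi$ be a weakly decompleting Galois tower, with $F$, $\Gamma_0$, $\eta$ and $f$ as in Proposition \ref{nec}. Let $\B_\Psi^\dagger=\A_\Psi^\dagger[1/\pi]$, let $\B_\Psi$ be its $\pi$-adic completion, and let $\B\subset W(C^\flat)_L[1/\pi]$ be the completed maximal unramified extension of $\B_\Psi$. For an $L$-linear representation $V$ of $G_K$ we put, as in \cite[\S\S4, 5]{SV},
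\begin{gather*}
 D(V)=(\B\otimes_LV)^H,\qquad \tilde D^\dagger(V)=(\tB^\dagger\otimes_LV)^H,\\
 D^\dagger(V)=D(V)\cap\tilde D^\dagger(V),\qquad D^\dagger_{rig}(V)=\R\otimes_{\B^\dagger_\Psi}D^\dagger(V).
\end{gather*}
We call $V$ \emph{overconvergent} if $D^\dagger(V)$ has dimension $\dim_LV$ over $\B^\dagger_\Psi$. This depends only on the restriction of $V$ to $H$.

The functors $D$ and $\tilde D^\dagger$ are equivalences onto the categories of \'etale $(\varphi,\Gamma)$-modules, by \cite{Fo} and \cite[Thm.\ 8.5.3]{KLI}. The arrow in the diagram of \cite[\S6]{SV} which depends on the tower is the base change from $\B^\dagger_\Psi$ to $\B_\Psi$. Its essential image corresponds to the overconvergent representations.

\begin{theorem}\label{cat}
A representation $V$ is overconvergent if and only if $V|_H$ extends to an $F$-analytic representation of $G_{K'}$ for some finite subextension $K'$ of $K_\infty/K$. All representations are overconvergent if and only if $F=\Qp$.
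\end{theorem}

We follow the plan of \cite{Be16} for the Lubin-Tate case, and use the approximation device of \cite{BC}. Let $G$ be a $p$-adic Lie quotient of $G_K$ which surjects onto $\Gamma$. We call a vector \emph{$F$-analytic} if it is locally analytic for $G$ and is killed by
\[ \mathfrak n_G=\ker(\eta:L\otimes_{\Qp}\Lie G\to L). \]
The elements of $\R^I_c$ are $F$-analytic by Proposition \ref{nec}. Fix $X_0\in\g$ with $\eta(X_0)=1$. For an $F$-analytic $z\in(\tR^I\otimes_LV)^H$ and a point $y$ above $x_\tau$, formula \eqref{sen} reads
\begin{equation}\label{sen2}
 \Theta_{V,\tau}\,\theta_y(z)=w_\tau\,\theta_y(X_0z),
\end{equation}
where $w_\tau\ne0$ if and only if $\tau|_F=\id$.

\begin{lemma}\label{la}
Let $I=\{q^{-n}\}$ with $n$ large. Every $F$-analytic $x\in\tR^I_\Psi$ lies in $\R^I_c$ for some $c$.
\end{lemma}

\begin{proof}
Choose an open subgroup $U\subseteq\Gamma_0$ on which the orbit map of $x$ is analytic, and on which $g\mapsto g(f)/f=\partial(gu)$ is an invertible analytic function. The ring $\mathcal E=\tR^I_\Psi/f$ embeds into a finite product of copies of $C$, through the $\theta_y$ at the zeros $y$ of $f$. Hence $\mathcal E^U$ is a finite reduced $\Qp$-algebra. The union of the finite-dimensional subalgebras $\R^I_c/f$ is dense in $\mathcal E$. By Newton's method it contains every root in $\mathcal E$ of a separable polynomial over $\Qp$. So $\mathcal E^U\subseteq\R^I_c/f$ for some $c$.

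We claim that every $F$-analytic $x'\in\tR^I_\Psi/f^k$ whose orbit map is analytic on $U$ lies in $\R^I_c/f^k$. By \eqref{sen2} for $V=L$, the image of $x'$ in $\mathcal E$ is killed by $\g$. So it lies in $\mathcal E^U$. By Hensel's lemma this image lifts uniquely to a root $x''\in\tR^I_\Psi/f^k$ of its minimal polynomial. By uniqueness, $x''$ is fixed by $U$ and lies in $\R^I_c/f^k$. Now $(x'-x'')/f\in\tR^I_\Psi/f^{k-1}$ satisfies the same hypotheses as $x'$. The claim follows by induction.

Expand $x$ over $\R^I_c$ in the basis $[\bar u]^i$, $0\le i<q^{-c}$, which comes from \eqref{basis}. By the claim, the coefficients with $i\ne0$ lie in $\bigcap_kf^k\R^I_c$. This intersection is zero, because $f$ is not a unit.
\end{proof}

\begin{proposition}\label{an}
Every $F$-analytic representation $V$ of $G_K$ is overconvergent.
\end{proposition}

\begin{proof}
We may assume that $\Gamma=\Gamma_0$. Let $G=\Gal(K_\infty(\mu_{p^\infty})/K)$, and let $\ell:L\otimes\Lie G\to L$ be the derivative of the cyclotomic character. Let $I=[s/q,s]$, where $s$ is a small power of $q$. By \cite{CC}, the module $\tR^I\otimes_LV$ has a basis which comes from the overconvergent cyclotomic $(\varphi,\Gamma)$-module of $V$. Each member $b$ of this basis is locally analytic, and $Yb=\ell(Y)\nabla b$ for $Y\in L\otimes\Lie G$, where $\nabla$ is the cyclotomic connection.

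Put $h=t/f\in\tR^I$. Its zeros are simple and lie above the $x_\tau$ with $\tau|_F\ne\id$. The function $g\mapsto g(h)/h$ is analytic and invertible near $1\in G$, and $Yh=\ell(Y)h$ for $Y\in\mathfrak n_G$. At a zero of $h$, the reduction modulo $t$ of $\nabla$ on the completed stalk of the cyclotomic module is $\Theta_{V,\tau}=0$. So $\nabla-k$ maps $t^k$ times this stalk into $t^{k+1}$ times it. Therefore
\[ b_k:=h^{-k}\binom{\nabla}{k}b\ \in\ \tR^I\otimes_LV,\qquad Yb_k=\ell(Y)(k+1)\,h\,b_{k+1}\quad(Y\in\mathfrak n_G). \]
All $b_k$ are analytic on one open subgroup of $G$. Their analytic norms grow at most exponentially in $k$, because $\nabla$ is bounded on analytic vectors and each $v_{s'}$ is multiplicative.

Let $H_j$ be the absolute Galois group of $K_\infty(\mu_{p^j})$. Theorem \ref{main} and Proposition \ref{nec} apply to this field, with the same $F$ and $\eta$. Using the rings $\R^I_c$ of that field for large $c$, we see that the $F$-analytic vectors are dense in $(\tR^I)^{H_j}$. As $j$ is arbitrary, there is an $F$-analytic $h_0$ as close to $h$ as we like. On a sufficiently small open subgroup, the analytic norm of $h_0-h$ equals its ordinary norm. Hence
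\[ b'=\sum_{k\ge0}(h_0-h)^kb_k \]
is locally analytic and close to $b$. The series for $Yb'$ telescopes to zero when $Y\in\mathfrak n_G$. So the $b'$ form an $F$-analytic basis. It is fixed by some $H_j$, since $\mathfrak n_G$ contains the Lie algebra of the image of $H$. It follows that the $F$-analytic vectors are dense in $(\tR^I\otimes V)^{H_j}$, and by averaging also in $(\tR^I\otimes V)^H$. The latter module contains a basis of $\tR^I\otimes V$, coming from $\tilde D^\dagger(V)$. So it contains an $F$-analytic basis $\mathbf b$.

By Lemma \ref{la}, the matrix which compares $\varphi(\mathbf b)$ with $\mathbf b$ over $\{s/q\}$ is invertible over $\R^{\{s/q\}}_c$ for some $c$. Replacing $\mathbf b$ by $\varphi^c(\mathbf b)$ and $s$ by $s/q^c$, we may take $c=0$. The free modules over the rings $\R^{I/q^j}$ spanned by the $\varphi^j(\mathbf b)$ then glue. They give a $\varphi$-module $M\subset(\tR\otimes V)^H$ over $\R$ with $\tR\otimes_\R M=\tR\otimes_LV$.

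By the slope filtration theorem \cite[Thm.\ 1.7.1]{Ked08}, $M$ has an \'etale model $M^\dagger$ over $\B^\dagger_\Psi$. This model becomes trivial over $\tB^\dagger$ and over $\B$, and in both cases the space of $\varphi$-invariants is $V$. Hence $M^\dagger\subseteq D^\dagger(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cat}]
Proposition \ref{an}, applied over $K'$, shows that the condition is sufficient. If $F=\Qp$, every representation satisfies it.

Conversely let $V$ be overconvergent and $M=D^\dagger_{rig}(V)$. Over each $\R^I$ with $I$ close to $0$, the action of $\Gamma$ on $M$ is continuous for the operator norm, hence locally analytic. Since $\mathfrak n_\Gamma$ kills $\R$, it acts on $M$ by linear endomorphisms which commute with $\varphi$ and $\Gamma_0$. These come from endomorphisms of $V=(\tR\otimes M)^{\varphi=1}$. For $X\in\g$ let $\nu(X)$ be the endomorphism of $V$ given by $X-\eta(X)X_0$. On the preimage in $G_K$ of a small open subgroup of $\Gamma_0$, we multiply the action of $g$ on $V$ by $\exp(-\nu(\log g))$. We obtain a representation $V'$ with $V'|_H=V|_H$. It has the same module $M$, on which $X$ now acts as $\eta(X)X_0$. By \eqref{sen2}, $V'$ is $F$-analytic.

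Finally let $F\ne\Qp$ and $K'=K_\infty^{\Gamma_0}$. Choose a character $\alpha:\Gamma_0\to L^\times$ whose derivative is nonzero on some $Y\in\mathfrak n_\Gamma$. By Tate's Euler characteristic formula there is a nonsplit extension $E$ of $L$ by $L(\alpha)$ over $K'$. If $E$ were overconvergent, $Y$ would give an endomorphism of $E$ which is a nonzero scalar on $L(\alpha)$ and zero on the quotient. So $E$ would split. Hence neither $E$ nor its induction to $G_K$ is overconvergent. This last argument is that of \cite{FX}.
\end{proof}

\section{Comparison of the Herr complexes}

Let $U\cong\Z_p^d$ be an open subgroup of $\Gamma$, with topological generators $\gamma_1,\dots,\gamma_d$, and let $K'=K_\infty^U$. The Herr complex $K_{\varphi,U}(M)$ is the Koszul complex of the operators $\varphi-1,\gamma_1-1,\dots,\gamma_d-1$ on $M$.

Two of the comparisons in \cite[\S7]{SV} do not depend on the tower. The complex $K_{\varphi,U}(\tilde D^\dagger(V))$ computes $H^*(K',V)$, because $\hat K_\infty$ is perfectoid \cite[\S\S8.6, 9.4]{KLI}. For overconvergent $V$, the inclusion of $K_{\varphi,U}(D^\dagger(V))$ into $K_{\varphi,U}(D^\dagger_{rig}(V))$ is a quasi-isomorphism \cite[Prop.\ 1.2.6]{Ked08}. The next theorem decides the remaining comparison.

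\begin{theorem}\label{herr}
Let $V\ne0$ be overconvergent.
\begin{enumerate}
\item[(i)] If $F=\Qp$, then $K_{\varphi,U}(D^\dagger(V))\subseteq K_{\varphi,U}(\tilde D^\dagger(V))$ is a quasi-isomorphism.
\item[(ii)] If $F\ne\Qp$, then for some $i$ the $i$-th cohomology group of $K_{\varphi,U}(D^\dagger(V))$ is not isomorphic to $H^i(K',V)$ as an $L$-vector space.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Here $d=1$. Put $g_n=\gamma_1^{p^n}$. It suffices to show that $g_n-1$ is bijective on $\tilde D^\dagger(V)/D^\dagger(V)$ for some $n$. As in \cite{Ked15} we begin in characteristic $p$.

By \cite[Thm.\ 1]{Ked18}, $\E$ is a Frobenius twist of the field of norms. So the numbers $i_n=v(g_n\bar u/\bar u-1)$ are, up to a constant factor, the lower ramification breaks of a $\Z_p$-extension \cite[\S3]{Wi}. The upper breaks of such an extension eventually form an arithmetic progression \cite[\S3.1]{Ta}. Hence $i_n\to\infty$ and $i_{n+1}=pi_n+O(1)$. Take $n$ large, so that $i_{n+1}<(p+1)i_n$.

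The derivation $\mathcal D=(g_n\bar u-\bar u)\,d/d\bar u$ of $\E$ raises valuations by at least $i_n$, and $g_n-1-\mathcal D$ raises them by at least $2i_n$. We have $\mathcal D^p=a\mathcal D$ with $a\in\ker\mathcal D=\E^p$. Evaluating $(g_n-1)^p=g_{n+1}-1$ at $\bar u$ gives $v(a)=i_{n+1}-i_n$. On $\E/\E^p$ we have $\mathcal D^{p-1}=a$. So $\mathcal D$ has the inverse $a^{-1}\mathcal D^{p-2}$ there, which lowers the quotient valuation by at most $i_{n+1}-(p-1)i_n<2i_n$. Therefore $g_n-1$ is invertible on $\E/\E^p$ with the same bound. We take $p$-power roots and sum the bounds. This shows that $g_n-1$ is invertible on $\tE/\E^{1/q^c}$, and that its inverse lowers valuations by at most $2i_n/q^c$.

Let $M\subset D^\dagger(V)$ be the \'etale lattice attached to a stable lattice of $V$, and let $\bar M=M/\pi M$. Fix a basis. Choose $n$ so large that the matrix of $g_n$ on $\bar M$ differs from $1$ by a matrix of positive valuation, and choose $c$ such that $2i_n/q^c$ is smaller than this valuation. Then $g_n-1$ has a bounded inverse on $(\tE/\E^{1/q^c})\otimes_\E\bar M$. Applying $\varphi^c$, we get the same on $(\tE/\E)\otimes_\E\bar M$.

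By \eqref{basis}, the module $\tA^\dagger_\Psi/\A^\dagger_\Psi$ is torsion free and $\pi$-adically separated. So $g_n-1$ is injective on $(\tA^\dagger_\Psi/\A^\dagger_\Psi)\otimes M$. Moreover, every $y\in\tE\otimes\bar M$ can be written as $(g_n-1)x+z$ with $z\in\bar M$ and $v(x),v(z)\ge v(y)-B$, for a constant $B$. We lift the coordinates of $x$ to Teichm\"uller elements, and those of $z$ to Laurent series in $u$ as in Lemma \ref{crit}. The iteration in the proof of Lemma \ref{div}(1) then converges for all small $r$ and gives the surjectivity.

(ii) Let $M=D^\dagger_{rig}(V)$. Over each $\R^I$ the operator $\gamma_i-1$ is topologically nilpotent. So every power series which converges on the open unit disc can be evaluated at it. In particular $E_i=\log(\gamma_i)/(\gamma_i-1)$ acts on $M$. As $E_i-1$ is a multiple of $\gamma_i-1$, the operator $E_i$ is the identity on the cohomology of $K_{\varphi,U}(M)$. We may therefore invert the $E_i$ without changing this cohomology. The complex then becomes isomorphic to the Koszul complex of $\varphi-1,\log\gamma_1,\dots,\log\gamma_d$. Here the $\log\gamma_i$ may be replaced by any basis of $L\otimes\g$.

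Since $d>1$, we can choose a basis which contains some $Y\in\mathfrak n_\Gamma$. Our complex is then the mapping fibre of $Y$ on a bounded complex $\mathcal C$. The operator $Y$ comes from an endomorphism of $V$, so it is killed by a nonzero polynomial over $L$. We discard the direct summand of $\mathcal C$ on which $Y$ is invertible, and so may assume that $Y$ is nilpotent.

Suppose that the mapping fibre has finite-dimensional cohomology. Then $Y$ has a finite-dimensional kernel on $H^*(\mathcal C)$, so $H^*(\mathcal C)$ is finite-dimensional. The Euler characteristic of the mapping fibre is therefore zero. But the Euler characteristic of $H^*(K',V)$ is $-[K':\Qp]\dim_LV\ne0$.
\end{proof}

\end{document}
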